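\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bl}{\mathfrak{b}}

\title{On the blocking probability of a critically loaded loss system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erlang's formula gives the blocking probability of a loss system with Poisson arrivals. For other arrivals one relies on Hayward's approximation, which has been justified at critical load essentially only for exponential service times. We consider $N$ servers, stationary arrivals of rate $N-\beta\sqrt N$ with Brownian fluctuations, and an arbitrary service law of mean one. We prove that the rescaled stationary occupancy converges to the unique stationary solution of a reflected stochastic integral equation, and that $\sqrt N$ times the blocking probability converges to the value of a covering problem for a Gaussian process. It follows that Hayward's approximation is not asymptotically exact in general. It can be off by an arbitrarily large factor, and we compute the factor as $\beta\to\infty$. The proof treats the lost customers as a population whose survival-weighted mass controls a coupling.
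\end{abstract}

\section{Introduction}

A loss system is a group of $N$ servers without waiting room: a customer who finds all servers busy is turned away. It is the basic model for dimensioning trunk groups, hospital wards and other pooled resources, and its main performance measure is the fraction of lost customers. When arrivals are Poisson, this blocking probability is given by Erlang's formula, and it depends on the service law only through its mean \cite{Sev57}.

When arrivals are not Poisson, this insensitivity disappears and no general formula is available. The standard substitute is Hayward's approximation \cite{Fre80}, which rescales Erlang's formula by one parameter, the peakedness. Whitt \cite{Whi84} studied it for general service laws by means of a conditioning heuristic. He also observed that, for renewal arrivals and exponential service times, a theorem of Borovkov \cite{Bor76} makes it asymptotically exact at critical load. This leaves two questions. What is the true asymptotic blocking probability for a general service law? Is it the one predicted by Hayward's approximation?

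To our knowledge, both questions have remained open. Diffusion limits for systems with blocking are available for exponential service times \cite{Bor76,SriWhi96} and for mixtures of an exponential law with an atom at zero \cite{Whi05}. For general service laws, we know of a law of large numbers \cite{ChaHon21} and of numerical studies \cite{LiWhi14}. More is known for systems with an infinite waiting room \cite{HalWhi81}. There, Reed \cite{Ree09} found the limit on finite time intervals, and stationary laws were shown to converge for smooth service laws with $3+\epsilon$ moments \cite{AghRam20} and, with abandonment, for phase-type laws \cite{DaiDie14}. In those models the capacity constraint enters through a Lipschitz function of the state. In a loss system it acts as a reflection, and every push has a lasting effect on the future.

We answer both questions, assuming only that the service time has a finite mean. The method is adapted from the work of Schmutz, L\"ocherbach and Schwalger \cite{SchLoe21} on finite populations of spiking neurons. We first describe the model, then rewrite it as a population equation for the lost customers.

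\subsection{Loss systems and Hayward's approximation}

Customers arrive at the points $\dots<a_0\le0<a_1<\dots$ of a simple stationary point process $A^N$ of intensity $\lambda_N$. Customer $i$ brings a service time $v_i$, whose law $F$ has mean one. We put $\xi_i=1$ if the customer is lost and $\xi_i=0$ otherwise, so that
\[
\xi_i=\one\Big\{\sum_{j<i}(1-\xi_j)\one_{\{a_j+v_j>a_i\}}\ge N\Big\}.
\]
The system is always taken in \emph{steady state}. This means that the marked point process $(a_i,v_i,\xi_i)_i$ is stationary and that
\begin{equation}\label{eq:indep}
v_i\ \text{ is independent of }\ \big(A^N,(v_j)_{j<i},(\xi_j)_{j\le i}\big),\qquad i\in\mathbb Z.
\end{equation}
Steady states arise as limit points of time averages of the system started empty, possibly on an enlarged probability space (cf.\ \cite{Lis82}). If there are several, our results hold for any choice. We write $B^N(t)$ for the number of busy servers and
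\[
p_N:=\lambda_N^{-1}\,\E\sum_i\xi_i\one_{\{0<a_i\le1\}}
\]
for the blocking probability. We put $F(x):=F((-\infty,x])$, and we define the survival function by $S(x):=1-F(x)$ for $x\ge0$ and $S(x):=0$ for $x<0$.

The load is critical when $\lambda_N=N-\beta\sqrt N+o(\sqrt N)$. For Poisson arrivals, Erlang's formula then gives \cite{Jag74}
\begin{equation}\label{eq:erlang}
\sqrt N\,p_N\to\varphi(\beta)/\Phi(\beta),
\end{equation}
where $\varphi$ and $\Phi$ are the standard normal density and distribution function. Hayward's approximation evaluates Erlang's formula with $N/z$ servers and load $\lambda_N/z$. For arrivals with asymptotic index of dispersion $c^2$, it predicts that $\sqrt N p_N$ tends to
\begin{equation}\label{eq:hayward}
H_z(\beta):=\sqrt z\,\frac{\varphi(\beta/\sqrt z)}{\Phi(\beta/\sqrt z)},\qquad\text{with peakedness}\quad z:=1+(c^2-1)\int_0^\infty S(x)^2\,dx .
\end{equation}

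\subsection{The reflected integral equation}

Imagine that the lost customers are served in an infinite overflow group. The total number of customers present, $Q^N(t):=\#\{i:a_i\le t<a_i+v_i\}$, is then an infinite-server queue, and the overflow group holds $O^N:=Q^N-B^N$ of them. We introduce
\[
Z^N:=\frac{Q^N-\lambda_N}{\sqrt N},\qquad \ell^N:=\frac1{\sqrt N}\sum_i\xi_i\delta_{a_i},\qquad M^N(t):=\int S(t-s)\,\ell^N(ds).
\]
The \emph{mass} $M^N$ counts each lost customer with its survival probability instead of its survival indicator. Let $\varepsilon^N:=O^N/\sqrt N-M^N$ be the resulting error, and let $\beta_N:=(N-\lambda_N)/\sqrt N$. Then
\begin{equation}\label{eq:prelimit}
\frac{B^N-N}{\sqrt N}=y^N-M^N,\qquad y^N:=Z^N-\beta_N-\varepsilon^N .
\end{equation}
The left-hand side is nonpositive, and it vanishes whenever a customer is lost. Hence $\ell^N$ regulates $y^N$ on $\R$ in the following sense.

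\begin{definition}[Regulator]
Let $y:\R\to\R$ be c\`adl\`ag and $t_0\in[-\infty,\infty)$. Let $\ell$ be a positive Radon measure on $\R$ whose mass $M^\ell(t):=\int S(t-s)\,\ell(ds)$ is finite for all $t$. We say that $\ell$ \emph{regulates $y$ after $t_0$} if
\begin{equation}\label{eq:reg}
M^\ell(t)\ge y(t)\quad\text{for all }t>t_0,\qquad \ell\{t>t_0:M^\ell(t)>y(t)\}=0 .
\end{equation}
If $t_0=-\infty$, we say that $\ell$ regulates $y$ on $\R$.
\end{definition}

The restriction of $\ell$ to $(-\infty,t_0]$ plays the role of an initial condition. We will show that $\varepsilon^N\to0$, and that $Z^N$ converges to the centered stationary Gaussian process $Z$ with covariance
\begin{equation}\label{eq:Gamma}
\Gamma(t):=\int_0^\infty\big(c^2S(x)+F(x)\big)S(x+|t|)\,dx .
\end{equation}
The function $\Gamma$ is nonnegative and Lipschitz, it decreases to $0$ on $\R_+$, and $\Gamma(0)=z$. In particular, we can take $Z$ continuous. Our limit model is Eq.~\eqref{eq:reg} with $y=Z-\beta$.

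\subsection{Embedding in the space of positive measures}

To a regulator $\ell$ we associate the age distribution of the lost customers,
\[
\rho_t:=\int S(t-s)\,\delta_{t-s}\,\ell(ds).
\]
In total variation norm, $\|\rho_t\|=M^\ell(t)$ and $\|\rho_t-\tilde\rho_t\|=\int S(t-s)\,|\ell-\tilde\ell|(ds)$.

This is the point of view of \cite{SchLoe21}. There, each spike creates a Dirac mass which is transported and killed, and the production of spikes is corrected according to the total mass. Stability is proved in three steps: the mass returns to a bounded set; two copies driven by the same noise couple from that set, in the manner of \cite{BreMas96}, because killing erases their past; and the stationary process is built from time $-\infty$. We follow the same steps. The expansion around the infinite-server queue is in the spirit of \cite{Ree09}.

The coupling in \cite{SchLoe21} uses Poisson noise and a killing rate bounded from below, and we have neither. What replaces them is a monotonicity property, easily seen in the discrete system. Feed two loss systems with the same customers. Let $P$ be the number of customers present only in the first, and $P'$ the number present only in the second. A customer is accepted by the first system alone only if $P<P'$. Hence $\max(P,P')$ never increases. Lemma~\ref{lem:coupling} is the version of this fact for Eq.~\eqref{eq:reg}. Counting discrepancies is a familiar device for queues \cite{MouPra95}, and our returns to small mass are an approximate form of Borovkov's renovating events \cite{Bor84}.

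\subsection{Assumptions and main results}

\begin{assumption}\label{as:service}
$F$ is a probability law on $(0,\infty)$ with mean $1$.
\end{assumption}

Atoms, lattice laws and infinite variance are all allowed. Let $\hat A^N$ be the process with $\hat A^N(0)=0$ and increments $\hat A^N(t)-\hat A^N(s)=(A^N(s,t]-\lambda_N(t-s))/\sqrt N$.

\begin{assumption}\label{as:arrival}
We have $\beta_N\to\beta\in\R$ and $\hat A^N\Rightarrow cW$ in $D(\R,\R)$, where $c\ge0$ and $W$ is a two-sided Brownian motion. Moreover, $\sup_N\E\sup_{0\le t\le1}\hat A^N(t)^2<\infty$.
\end{assumption}

The standard example is a stationary renewal process with interarrival times of mean $1$ and variance $c^2$, run at speed $\lambda_N$. The moment bound then follows from Doob's inequality and Wald's identities. Our last assumption only excludes $Z\equiv0$.

\begin{assumption}\label{as:nondeg}
Either $c>0$ or $F$ is not a point mass. Equivalently, $z>0$.
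\end{assumption}

The first result concerns the limit model.

\begin{theorem}\label{thm:stable}
Under Assumptions~\ref{as:service} and \ref{as:nondeg}, almost surely, exactly one measure $\ell$ regulates $Z-\beta$ on $\R$. It has no atoms, its mass $M$ is continuous, $(Z,\ell)$ is stationary, and
\[
\bl(\beta):=\E\,\ell(0,1]<\infty .
\]
Almost surely, every $\tilde\ell$ that regulates $Z-\beta$ after time $0$ satisfies $\|\rho_t-\tilde\rho_t\|\to0$ as $t\to\infty$.
\end{theorem}

The next result answers the first question.

\begin{theorem}\label{thm:limit}
Under Assumptions~\ref{as:service}--\ref{as:nondeg},
\[
\Big(\frac{B^N(t)-N}{\sqrt N},\ \ell^N(0,t]\Big)_{t\ge0}\Rightarrow\big(Z(t)-\beta-M(t),\ \ell(0,t]\big)_{t\ge0}
\]
in $D(\R_+,\R^2)$, and
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\sqrt N\,p_N=\bl(\beta)=\min\Big\{\E\,\nu(0,1]\ :\ \int S(t-s)\,\nu(ds)\ge Z(t)-\beta\ \text{ for all }t\Big\}.
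\end{equation}
The minimum is over positive random measures $\nu$ that are jointly stationary with $Z$.
\end{theorem}

Thus the blocking constant is the least rate at which translates of the survival function can cover the excess $Z-\beta$. To answer the second question, let $v,v'$ be independent with law $F$, and note that $\int_0^\infty S^2=\E\min(v,v')$.

\begin{theorem}\label{thm:hayward}
Under Assumptions~\ref{as:service} and \ref{as:nondeg}, the following statements hold.
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{\beta\to\infty}\frac{\bl(\beta)}{H_z(\beta)}=\frac{1+(c^2-1)\,\P(v\le v')}{1+(c^2-1)\,\E\min(v,v')}$.
\item[(ii)] If $c=0$ and $F$ is uniform on $[1-\delta,1+\delta]$, then $\bl(0)/H_z(0)\to\infty$ as $\delta\to0$.
\item[(iii)] We have $\bl\equiv H_z$ if $c=1$. We also have $\bl\equiv H_z$, whatever $c$, if $F$ is exponential, deterministic, or geometric on a lattice $\{d,2d,\dots\}$.
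\item[(iv)] If $c>0$, then $H_{\min(1,c^2)}\le\bl\le H_{\max(1,c^2)}$.
\end{enumerate}
\end{theorem}

For a service law without atoms, (i) shows that Hayward's approximation fails for all large $\beta$ unless $c=1$ or $\int_0^\infty S^2=1/2$. For example, with deterministic arrivals, the limit in (i) is $4/3$ for Erlang service times of order two, and $3/2$ for service times uniform on $[0,2]$.

\subsection{Plan of the paper}

Section~\ref{sec:wp} solves Eq.~\eqref{eq:reg} on a half-line and bounds the mass. Theorem~\ref{thm:stable} is proved in Section~\ref{sec:stab}, and the convergence in Theorem~\ref{thm:limit} in Section~\ref{sec:conv}. Section~\ref{sec:const} contains the variational formula and the proof of Theorem~\ref{thm:hayward}. The Appendix treats the infinite-server queue. Throughout, $C$ denotes finite constants that do not depend on $N$.

\section{Well-posedness}\label{sec:wp}

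For a positive measure $\ell$ with finite mass at all times, Fubini's theorem gives
\begin{equation}\label{eq:dM}
M^\ell(t)=\int\ell(t-x,t]\,F(dx),\qquad dM^\ell=\ell-F*\ell .
\end{equation}
In particular, $M^\ell$ is c\`adl\`ag and of locally bounded variation, and $dM^\ell\le\ell$.

\begin{proposition}[Well-posedness]\label{prop:wp}
Fix $t_0\in\R$. To each c\`adl\`ag $y$ vanishing on $(-\infty,t_0]$ we can associate a measure $\ell$, carried by $(t_0,\infty)$, that regulates $y$ on $\R$. The functions $L(t):=\ell(-\infty,t]$ and $M^\ell$ depend continuously on $y$ for locally uniform convergence. They are continuous if $y$ is.
\end{proposition}

\begin{proof}
On nondecreasing c\`adl\`ag functions vanishing on $(-\infty,t_0]$, consider the map
\[
\mathcal TL(t):=\sup_{s\le t}g_L(s),\qquad g_L(s):=y(s)+\int L(s-x)\,F(dx).
\]
For every $t_1$, it is a contraction of ratio $\int e^{-x}F(dx)<1$ for the norm $\sup_{t\le t_1}e^{-t}|L(t)|$, and it is $1$-Lipschitz in $y$ for the same norm. So it has a fixed point $L$, which is Lipschitz in $y$. If $y$ is continuous, $\mathcal T$ preserves continuity and $L$ is continuous.

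As $L$ is the running supremum of $g_L$, we have $L\ge g_L$, and $\ell:=dL$ is carried by $\{L=g_L\}$. By Eq.~\eqref{eq:dM}, $L-g_L=M^\ell-y$. This gives Eq.~\eqref{eq:reg} and the claims about $M^\ell$.
\end{proof}

The next bound takes the place of a Foster--Lyapunov inequality. Since $F$ has mean one, $S(1/2)>0$ and $\sum_{j\ge0}S(j)\le2$. For $k\in\mathbb Z$ and $n\in\mathbb N\cup\{\infty\}$, put
\[
U^n_y(k):=\frac{2}{S(1/2)}\sum_{0\le j<n}S(j)\sup_{[k-j-1,\,k-j]}y^+,\qquad U_y:=U_y^\infty .
\]

\begin{lemma}[Mass bound]\label{lem:mass}
Let $\ell$ regulate $y$ after $t_0$. If $h>0$, $S(h)>0$ and $t-h\ge t_0$, then
\begin{equation}\label{eq:local}
S(h)\,\ell(t-h,t]\le\sup_{[t-h,t]}y^+ .
\end{equation}
Consequently, if $k-n\ge t_0$,
\begin{equation}\label{eq:massbound}
M^\ell(k)\le U^n_y(k)+\int_{(-\infty,k-n]}S(k-s)\,\ell(ds),
\end{equation}
and $M^\ell(k)\le U_y(k)$ if $t_0=-\infty$.
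\end{lemma}

\begin{proof}
Let $J:=\{u\in(t-h,t]:M^\ell(u)=y(u)\}$. For $u\in J$ we have $S(h)\,\ell(t-h,u]\le M^\ell(u)=y(u)$. Moreover, $\ell(t-h,t]=\ell(J)\le\sup_{u\in J}\ell(t-h,u]$, with $\sup\emptyset=0$. This proves Eq.~\eqref{eq:local}. To get the other bounds, apply it with $h=1/2$ to both halves of $(k-j-1,k-j]$, on which $S(k-s)\le S(j)$, and sum over $j$.
\end{proof}

\section{Stability}\label{sec:stab}

\subsection{Coupling}

We compare two regulators of the same input through the mass of their difference.

\begin{lemma}\label{lem:coupling}
Let $\ell$ and $\tilde\ell$ both regulate $y$ after $t_0\in\R$, and let $\ell-\tilde\ell=\mu-\mu'$ be the Jordan decomposition. Then $V:=\max(M^\mu,M^{\mu'})$ is nonincreasing on $[t_0,\infty)$. In particular,
\begin{equation}\label{eq:coupling}
\sup_{t\ge t_0}\|\rho_t-\tilde\rho_t\|\le2\max\big(M^\ell(t_0),M^{\tilde\ell}(t_0)\big).
\end{equation}
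\end{lemma}

\begin{proof}
We work on $(t_0,\infty)$ and write $P:=M^\mu$ and $P':=M^{\mu'}$, so that $P-P'=M^\ell-M^{\tilde\ell}$. Since $\mu\le\ell$, we have $M^\ell=y\le M^{\tilde\ell}$ at $\mu$-almost every time. Thus $\mu$ is carried by $\{P\le P'\}$. Likewise, $\mu'$ is carried by $\{P'\le P\}$. By Eq.~\eqref{eq:dM}, $dP\le\mu$ and $dP'\le\mu'$.

Consider first the jumps of $V$. If $\mu\{t\}>0$, then $\mu'\{t\}=0$ and $V(t)=P'(t)\le P'(t^-)\le V(t^-)$. The case $\mu'\{t\}>0$ is symmetric. If neither measure charges $t$, neither $P$ nor $P'$ jumps upwards. So $V$ has no upward jump.

For the non-atomic part, we use a standard fact: if $g$ is c\`adl\`ag and of locally bounded variation, the non-atomic part $dg^c$ of $dg$ vanishes on $\{g=0\}$. Indeed, with $\psi_n(x):=\int_0^x(1-n|u|)^+du$,
\[
\psi_n(g(t))-\psi_n(g(s))=\int_{(s,t]}\psi_n'(g)\,dg^c+\sum_{s<u\le t}\big(\psi_n(g(u))-\psi_n(g(u^-))\big),
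\]
and dominated convergence as $n\to\infty$ gives $\int_{(s,t]}\one_{\{g=0\}}dg^c=0$.

Apply this to $V-P$ and to $V-P'$. We get $dV^c=dP^c\le\mu$ on $\{P\ge P'\}$, and $dV^c\le\mu'$ on $\{P\le P'\}$. On $\{P>P'\}$ the measure $\mu$ vanishes, and on $\{P<P'\}$ the measure $\mu'$ vanishes. On $\{P=P'\}$, $dV^c$ is bounded above by two mutually singular measures. Hence $dV^c\le0$ everywhere, and $V$ is nonincreasing.

Finally, $\|\rho_t-\tilde\rho_t\|=P(t)+P'(t)\le2V(t_0)$, while $P\le M^\ell$ and $P'\le M^{\tilde\ell}$.
\end{proof}

A single time at which both masses are small therefore keeps the two solutions close forever. We now show that the noise produces such times. In the rest of the paper, $y:=Z-\beta$ and $U:=U_y$.

\begin{lemma}[Recurrence]\label{lem:rec}
Almost surely, $U(k)<\infty$ for all $k\in\mathbb Z$, and
\[
\liminf_{k\to+\infty}U(k)=\liminf_{k\to-\infty}U(k)=0 .
\]
\end{lemma}

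\begin{proof}
The maximum of a continuous Gaussian process over $[0,1]$ is integrable, so $\E U(k)<\infty$. Since $\Gamma(t)\to0$, the process $Z$ is mixing \cite{Mar49}. By the ergodic theorem, it suffices to show that $\P(U(0)<\eta)>0$ for every $\eta>0$.

Choose $n$, and then $a>0$, so large that the event
\[
E:=\{U(0)-U^n_y(0)<\eta\}\cap\Big\{\max_{[-n,0]}y\le a\Big\}
\]
has positive probability. The function $\Gamma$ is continuous and nonnegative, with $\Gamma(0)>0$. Hence some finite sum $g$ of translates of $\Gamma$ satisfies $g\ge a$ on $[-n,0]$, and $g\ge0$ everywhere. On $E$ we have $U_{y-g}(0)<\eta$. As $g$ belongs to the Cameron--Martin space of $Z$, the laws of $y-g$ and $y$ are equivalent. Therefore $\P(U(0)<\eta)>0$.
\end{proof}

\subsection{Existence of the stationary process}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Fix a path for which the conclusion of Lemma~\ref{lem:rec} holds. We will use that
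\begin{equation}\label{eq:tv}
|M^\ell(t)-M^{\tilde\ell}(t)|\le\|\rho_t-\tilde\rho_t\|,\qquad S(1/2)\,|\ell-\tilde\ell|(t-\tfrac12,t]\le\|\rho_t-\tilde\rho_t\| .
\end{equation}

\textbf{Step 1: uniqueness.} Let $\ell$ and $\tilde\ell$ regulate $y$ on $\R$. By Lemmas~\ref{lem:mass} and \ref{lem:coupling}, $\|\rho_t-\tilde\rho_t\|\le2U(k)$ for all integers $k\le t$. Lemma~\ref{lem:rec} gives $\rho_t=\tilde\rho_t$ for all $t$, so $\ell=\tilde\ell$.

\textbf{Step 2: existence.} For $T\in\mathbb N$, put $\chi_T(t):=\min(1,(t+T+1)^+)$. Let $\ell_T$ be the regulator of $\chi_Ty$ given by Proposition~\ref{prop:wp}, with mass $M_T$ and age distribution $\rho^T$. It regulates $y$ after $-T$. Since $(\chi_Ty)^+\le y^+$, we have $M_T(k)\le U(k)$ for all $k$. Lemma~\ref{lem:coupling} then yields
\[
\sup_{t\ge-k}\|\rho^T_t-\rho^{T'}_t\|\le2U(-k),\qquad T,T'\ge k .
\]
By Lemma~\ref{lem:rec} and Eq.~\eqref{eq:tv}, $\ell_T$ converges in total variation on bounded intervals to a measure $\ell$ without atoms, and $M_T$ converges locally uniformly to a continuous function $M$.

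For an integer $k\le t$, Eq.~\eqref{eq:local} gives
\[
\int_{(-\infty,k-n]}S(t-s)\,\ell_T(ds)\le U(k)-U_y^n(k),
\]
which tends to $0$ as $n\to\infty$, uniformly in $T$. Hence $M=M^\ell$. Clearly $M\ge y$. For every bounded interval $J$, we have $\int_J(M-y)\,d\ell=\lim_T\int_J(M_T-y)\,d\ell_T=0$. So $\ell$ regulates $y$ on $\R$.

By construction, $\ell$ is a measurable function of $Z$. By Step 1, this function commutes with time shifts, so $(Z,\ell)$ is stationary. Eq.~\eqref{eq:local} shows that $\bl(\beta)<\infty$.

\textbf{Step 3: stability.} If $\tilde\ell$ regulates $y$ after $0$, Eq.~\eqref{eq:massbound} with $n=k$ gives
\[
M^{\tilde\ell}(k)\le U(k)+\int_{(-\infty,0]}S(k-s)\,\tilde\ell(ds).
\]
The integral tends to $0$ as $k\to\infty$, by dominated convergence. Since also $M(k)\le U(k)$, Lemmas~\ref{lem:coupling} and \ref{lem:rec} give $\|\rho_t-\tilde\rho_t\|\to0$.
\end{proof}

\section{Convergence of the loss system}\label{sec:conv}

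We start with the input $y^N$ of Eq.~\eqref{eq:prelimit}. The Gaussian limit of the infinite-server queue is classical \cite{Bor67,KriPuh97}. We need it in steady state and with a moment bound, so we include a proof in the Appendix.

\begin{lemma}\label{lem:infinite}
We have $Z^N\Rightarrow Z$ in $D(\R,\R)$, and $\sup_N\E\sup_{0\le t\le1}Z^N(t)^2<\infty$.
\end{lemma}

\begin{lemma}\label{lem:error}
We have $\sup_N\E\,\ell^N(0,1]^2<\infty$, and $\varepsilon^N\to0$ locally uniformly in probability.
\end{lemma}

\begin{proof}
Let $K$ be the number of customers lost during $(0,1/2]$, and let $K'$ be the number of those with $v_i>1/2$. When the last customer counted in $K'$ arrives, all servers are busy and all $K'$ customers are in the overflow group. Hence $K'\le\sup_{[0,1]}(Q^N-N)^+$, and $\E K'^2\le CN$ by Lemma~\ref{lem:infinite}.

By Eq.~\eqref{eq:indep}, $K'-S(1/2)K$ is a sum of martingale differences indexed by the customers. It has mean zero and second moment at most $\E K$. Thus $\E K\le C\sqrt N$, and then $\E K^2\le CN$. This proves the first claim.

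For the second claim, by stationarity, it suffices to consider $t\in[0,1]$. We have
\begin{equation}\label{eq:d}
\sqrt N\,\varepsilon^N(t)=\sum_i\xi_id_i(t),\qquad d_i(t):=F(t-a_i)-\one_{\{a_i+v_i\le t\}} .
\end{equation}
For fixed $t$, this is an absolutely convergent sum of martingale differences bounded by $1$. The sum of their conditional variances is
\[
\sum_i\xi_iF(t-a_i)S(t-a_i)\le\sqrt N\,M^N(t)\le\sqrt N\,Y_N,\qquad Y_N:=M^N(0)+\ell^N(0,1],
\]
and $\E Y_N=2\,\E\,\ell^N(0,1]\le C$. By Freedman's inequality \cite{Fre75}, the probability that such a sum exceeds $x$ in absolute value, while its conditional variances add up to at most $b$, is at most $2\exp(-x^2/(2b+2x))$. For every $\eta>0$, we obtain
\[
\P\Big(\max_{0\le j\le N}|\varepsilon^N(j/N)|>\eta\Big)\le\P(Y_N>N^{1/4})+2(N+1)\exp\Big(-\frac{\eta^2N}{2N^{3/4}+2\eta\sqrt N}\Big)\to0 .
\]

It remains to interpolate between grid points. Let $w_N(x)$ be the modulus of continuity of $\hat A^N$ on $[-x,1-x]$ at scale $1/N$. For $0\le s\le t\le1$ with $t-s\le1/N$, Eq.~\eqref{eq:d} gives
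\[
\varepsilon^N(t)-\varepsilon^N(s)\le\frac1{\sqrt N}\int A^N(s-x,t-x]\,F(dx)\le\frac{\lambda_N}{N^{3/2}}+\int w_N(x)\,F(dx).
\]
By stationarity and Assumption~\ref{as:arrival}, $\E w_N(x)=\E w_N(0)\to0$. Comparison with the grid point on the left now bounds $\varepsilon^N$ from above, and comparison with the grid point on the right bounds it from below.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem~\ref{thm:limit}]
By Lemmas~\ref{lem:infinite} and \ref{lem:error}, $y^N\Rightarrow y$, and the limit is continuous. Let $\ell^N_T$ be the regulator of $\chi_Ty^N$ given by Proposition~\ref{prop:wp}, with mass $M_T^N$. For fixed $T$, the continuous mapping theorem gives
\[
\big(y^N,M_T^N,\ell^N_T(0,\cdot\,]\big)\Rightarrow\big(y,M_T,\ell_T(0,\cdot\,]\big).
\]
As $T\to\infty$, the right-hand side converges locally uniformly to $(y,M,\ell(0,\cdot\,])$, by Step 2 above. In view of Eq.~\eqref{eq:tv} and \cite[Theorem~3.2]{Bil99}, it suffices to prove that, for every $\eta>0$,
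\begin{equation}\label{eq:goal}
\lim_{T\to\infty}\limsup_{N\to\infty}\P(\Delta^N_T>4\eta)=0,\qquad \Delta_T^N:=\sup_{t\ge0}\int S(t-s)\,|\ell^N-\ell^N_T|(ds).
\end{equation}

Both $\ell^N$ and $\ell^N_T$ regulate $y^N$ after $-T$. By Lemma~\ref{lem:coupling},
\[
\Delta^N_T\le2\min_{0\le k\le T}\max\big(M^N(-k),M_T^N(-k)\big).
\]
Take an integer $n>T$, and recall that $\ell_T^N$ vanishes on $(-\infty,-T-1]$. By Eq.~\eqref{eq:massbound}, both masses at time $-k$ are at most $U^n_{y^N}(-k)+R_k$, where
\[
R_k:=\int_{(-\infty,-k-n]}S(-k-s)\,\ell^N(ds),\qquad \E R_k=\E\,\ell^N(0,1]\int_n^\infty S\le C\int_n^\infty S .
\]
The quantities $U^n_{y^N}(-k)$ depend continuously on $y^N$ restricted to a bounded interval, and $U_y^n\le U$. Therefore
\[
\limsup_{N\to\infty}\P(\Delta_T^N>4\eta)\le\P\Big(\min_{0\le k\le T}U(-k)\ge\eta\Big)+\frac{C(T+1)}{\eta}\int_n^\infty S .
\]
Let $n\to\infty$ and then $T\to\infty$. Lemma~\ref{lem:rec} gives Eq.~\eqref{eq:goal}, and Eq.~\eqref{eq:prelimit} gives the convergence of the occupancy.

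Finally, $\ell^N(0,1]$ is uniformly integrable by Lemma~\ref{lem:error}. Hence
\[
\sqrt Np_N=\frac N{\lambda_N}\,\E\,\ell^N(0,1]\to\bl(\beta).\qedhere
\]
\end{proof}

\section{The blocking constant}\label{sec:const}

\subsection{The covering problem}

The following stationary form of the minimality of Skorokhod's regulator completes the proof of Theorem~\ref{thm:limit}, since $\nu=\ell$ is admissible in Eq.~\eqref{eq:main}.

\begin{proposition}\label{prop:cover}
Let $\nu$ be a positive random measure, jointly stationary with $Z$, such that $M^\nu\ge y$ on $\R$. Then $\E\,\nu(0,1]\ge\bl(\beta)$.
\end{proposition}

\begin{proof}
We may assume that $\nu$ has finite intensity, so that its mass is finite. Put $D(t):=(\ell-\nu)((0,t))$ for $t>0$, and $D(t):=0$ for $t\le0$. Since $\ell$ has no atoms, $D$ is left-continuous and upper semicontinuous. The function $r(t):=\int_{(-\infty,0]}S(t-s)\,\nu(ds)$ decreases to $0$ on $\R_+$.

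If $t>0$ lies in the support of $\ell$, the continuity of $M$ and $y$ gives $M(t^-)=y(t)\le M^\nu(t^-)$. By Eq.~\eqref{eq:dM}, this implies
\begin{equation}\label{eq:sub}
D(t)-\int D(t-x)\,F(dx)\le r(t^-).
\end{equation}

Fix $\eta>0$. Choose $t_1>0$ such that $r(t^-)\le\eta$ and $\int\min(x,t)F(dx)>1/2$ for all $t\ge t_1$. For $t_2>t_1$, the function $g(s):=D(s)-2\eta s^+$ attains its maximum over $(-\infty,t_2]$ at some $t\in[0,t_2]$. Suppose that $t>t_1$. Then $t$ lies in the support of $\ell$, since otherwise $g$ would be strictly decreasing near $t$. Moreover, $g(t)\ge g(t-x)$ for all $x>0$, so
\[
D(t)-\int D(t-x)\,F(dx)\ge2\eta\int\min(x,t)\,F(dx)>\eta .
\]
This contradicts Eq.~\eqref{eq:sub}. Hence $g\le\max_{[0,t_1]}g$ on $\R$, and $\limsup_{t\to\infty}D(t)/t\le2\eta$. As $\eta$ is arbitrary, the ergodic theorem gives $\E\,\ell(0,1]\le\E\,\nu(0,1]$.
\end{proof}

\subsection{Comparison with Hayward's approximation}

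We first bound $\bl$ in terms of $m_T(\beta):=\E\,(\max_{[0,T]}Z-\beta)^+$.

\begin{lemma}\label{lem:sandwich}
For all $T,R,h>0$ with $S(h)>0$,
\[
\frac{m_T(\beta)}{(T+R)(1+1/R)}\le\bl(\beta)\le\frac{m_h(\beta)}{h\,S(h)} .
\]
\end{lemma}

\begin{proof}
The upper bound is the expectation of Eq.~\eqref{eq:local}. For the lower bound, let $\tau_j$, $j\in\mathbb Z$, be the first maximum point of $Z$ in $[j(T+R),j(T+R)+T]$. These points are at least $R$ apart. So, for every $s$,
\[
\sum_jS(\tau_j-s)\le1+\sum_{k\ge1}S(kR)\le1+1/R .
\]
Split $M(\tau_0)$ into the contributions of the intervals $[j(T+R),(j+1)(T+R))$, and shift each of them back to $j=0$. By stationarity,
\[
m_T(\beta)\le\E M(\tau_0)=\E\int_{[0,T+R)}\sum_jS(\tau_j-s)\,\ell(ds)\le(1+1/R)(T+R)\,\bl(\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hayward}]
For $t\ge0$, Eq.~\eqref{eq:Gamma} reads $\Gamma(t)=\E(v-t)^++(c^2-1)\,\E\min(v',(v-t)^+)$. Its right derivative is
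\begin{equation}\label{eq:deriv}
\Gamma'(t)=-S(t)-(c^2-1)\,\P(t<v\le t+v').
\end{equation}
Put $\kappa:=-\Gamma'(0)=1+(c^2-1)\P(v\le v')$. It is positive by Assumption~\ref{as:nondeg}.

(i) We use Pickands' theorem (\cite{Pic69}, \cite[Theorem~12.2.9]{LeaLin83}). Consider a continuous centered stationary Gaussian process of unit variance, whose correlation is $1-\alpha|t|+o(|t|)$ at $0$, with $\alpha>0$, and is less than $1$ for $t\ne0$. Then its maximum over $[0,T]$ exceeds $u$ with probability asymptotic to $T\alpha u\varphi(u)$ as $u\to\infty$.

This applies to $Z/\sqrt z$ with $\alpha=\kappa/z$. Integrating the tail, we get, for every $T>0$,
\[
m_T(\beta)\sim T\,\frac\kappa z\,\sqrt z\,\varphi(\beta/\sqrt z)\sim T\,\frac\kappa z\,H_z(\beta),\qquad\beta\to\infty .
\]
By Lemma~\ref{lem:sandwich}, all limit points of $\bl(\beta)/H_z(\beta)$ lie between
\[
\frac\kappa z\cdot\frac{T}{(T+R)(1+1/R)}\qquad\text{and}\qquad\frac\kappa z\cdot\frac1{S(h)} .
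\]
Let $T\to\infty$, then $R\to\infty$, and let $h\to0$. Both bounds tend to $\kappa/z$.

(ii) Let $\delta<1$. Then $S$ vanishes on $[2,\infty)$, so $Z(t)\le M(t)\le\ell(-2,1]$ for $t\in[0,1]$ and $\beta=0$. Also $\Gamma(t)=0$ for $|t|\ge2\delta$. Hence $3\bl(0)/\sqrt z$ is at least the expected maximum of $\lfloor1/(2\delta)\rfloor+1$ independent standard normal variables. This tends to infinity, whereas $H_z(0)/\sqrt z=\sqrt{2/\pi}$.

(iii) The function $\bl$ depends only on $c$ and $F$. Theorem~\ref{thm:limit} for Poisson arrivals and Eq.~\eqref{eq:erlang} show that $\bl=H_1$ when $c=1$. In that case $\Gamma(t)=\int_{|t|}^\infty S$.

For exponential and geometric laws, lack of memory gives $\P(t<v\le t+v')=S(t)\P(v\le v')$. (In the geometric case, both sides depend only on $\lfloor t/d\rfloor$.) A point mass is a degenerate geometric law. By Eq.~\eqref{eq:deriv}, $\Gamma(t)=\kappa\int_{|t|}^\infty S$, and so $\kappa=z$. Thus $Z/\sqrt z$ has the law of the noise for $c=1$. Since Eq.~\eqref{eq:reg} is positively homogeneous, $\bl(\beta)=\sqrt z\,H_1(\beta/\sqrt z)=H_z(\beta)$.

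(iv) Write $Z=cZ_1+Z_2$, where $Z_1$ and $Z_2$ are independent centered Gaussian processes with covariances $\int_0^\infty S(x)S(x+|t|)dx$ and $\int_0^\infty F(x)S(x+|t|)dx$. For $a,b>0$, let $\mathfrak v(a,b)$ be the intensity of the regulator of $aZ_1+bZ_2-\beta$. By homogeneity, Theorem~\ref{thm:stable} and Proposition~\ref{prop:cover} apply to this input, and $\mathfrak v(a,a)=H_{a^2}(\beta)$.

Increasing $a$ or $b$ amounts, in law, to adding an independent centered stationary process $Y$ to the input. Average the regulator of the new input over $Y$. The result is a stationary measure with the same intensity, and its mass dominates the old input. By Proposition~\ref{prop:cover}, $\mathfrak v$ is nondecreasing in both variables. So $\bl(\beta)=\mathfrak v(c,1)$ lies between $\mathfrak v(c,c)$ and $\mathfrak v(1,1)$, in the stated order.
\end{proof}

\section{Conclusions}

At critical load, the steady state of a loss system has a limit for every service law of finite mean, and the blocking probability is asymptotic to $\bl(\beta)/\sqrt N$. The peakedness alone does not determine $\bl$. It is the variance $\Gamma(0)$ of the infinite-server occupancy, whereas losses also depend on the local roughness $-\Gamma'(0)$ of that process. The two numbers coincide for Poisson arrivals and for exponential service times, which are the cases where Hayward's approximation was known to be exact.

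We have no closed form for $\bl$ beyond Theorem~\ref{thm:hayward}(iii). The proof of Lemma~\ref{lem:coupling} uses a single capacity constraint and no waiting room, so finite buffers and loss networks would need a further argument.

\section*{Appendix}
\appendix

\section{The infinite-server queue (proof of Lemma~\ref{lem:infinite})}

With $d_i$ as in Eq.~\eqref{eq:d}, we have $Z^N=Y_1^N+Y_2^N$, where
\[
Y_1^N(t):=\int\big(\hat A^N(t)-\hat A^N(t-x)\big)F(dx),\qquad Y_2^N(t):=\frac1{\sqrt N}\sum_id_i(t).
\]

\paragraph{Arrival noise.}
By stationarity and Assumption~\ref{as:arrival}, the variable $\sup_{0\le t\le1}|\hat A^N(t)-\hat A^N(t-x)|$ has $L^2$ norm at most $C(1+x)$. Since $F$ has a finite mean, $\sup_{[0,1]}|Y_1^N|$ is bounded in $L^2$, and the contribution of $x>R$ is uniformly small for large $R$. The integral over $x\le R$ is continuous in $\hat A^N$ for locally uniform convergence. Hence $Y_1^N$ converges in law to the process
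\[
c\int\big(W(t)-W(t-x)\big)F(dx)=c\int S(t-s)\,dW(s),
\]
whose covariance is $c^2\int_0^\infty S(x)S(x+|t|)dx$.

\paragraph{Service noise.}
For every Borel function $\psi\in L^1(\R)$,
\begin{equation}\label{eq:lln}
\frac1N\sum_i\psi(a_i)\to\int\psi\qquad\text{in }L^1 .
\end{equation}
This holds for step functions by Assumption~\ref{as:arrival}. It extends by density, because $\E\sum_i|\psi(a_i)|=\lambda_N\int|\psi|$.

Given $A^N$, the processes $d_i$ are independent, centered and bounded by $1$. For $s\le t$, the conditional covariance of $Y_2^N(s)$ and $Y_2^N(t)$ is $N^{-1}\sum_iF(s-a_i)S(t-a_i)$. By Eq.~\eqref{eq:lln}, it converges to $\int_0^\infty F(x)S(x+t-s)dx$. By Lindeberg's theorem, the conditional finite-dimensional laws of $Y_2^N$ converge in probability to those of a fixed Gaussian process. Since $Y_1^N$ is a function of $A^N$, the two limits are independent. Their covariances add up to $\Gamma$.

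For tightness, fix $s<u$ and let $D:=\#\{i:s<a_i+v_i\le u\}$. Put $G(s,u):=\E[D\mid A^N]/N$. By Eq.~\eqref{eq:lln}, $G(s,u)\to u-s$ in $L^1$. Let $(\sigma_i)$ be independent random signs. Given all arrival and service times, $t\mapsto\sum_i\sigma_i\one_{\{s<a_i+v_i\le t\}}$ runs through partial sums of $D$ independent signs as $t$ ranges over $[s,u]$. Symmetrization and the inequalities of Doob and Khintchine give, for $p\in\{2,4\}$,
\[
\E\Big[\sup_{s\le t\le u}|Y_2^N(t)-Y_2^N(s)|^p\ \Big|\ A^N\Big]\le CN^{-p/2}\,\E[D^{p/2}\mid A^N].
\]
For $p=2$, the right-hand side is $CG(s,u)$. Together with $\E Y_2^N(0)^2\le\lambda_N/N$, this gives the moment bound.

For $p=4$, the right-hand side is at most $C(G(s,u)^2+G(s,u)/N)$. Cut $[0,1]$ into $n$ equal intervals. The conditional probability that $Y_2^N$ oscillates by more than $\eta$ on one of them is then bounded by a quantity that converges in probability to $C/(n\eta^4)$. Hence $(Y_2^N)$ is tight with continuous limit points, and $Z^N\Rightarrow Z$. \qed

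\begin{thebibliography}{99}

\bibitem{AghRam20} R.~Aghajani and K.~Ramanan. The limit of stationary distributions of many-server queues in the Halfin--Whitt regime. \emph{Math. Oper. Res.}, 45, 2020. arXiv:1610.01118.

\bibitem{Bil99} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

\bibitem{Bor67} A.~A. Borovkov. On limit laws for service processes in multi-channel systems. \emph{Siberian Math. J.}, 8, 1967.

\bibitem{Bor76} A.~A. Borovkov. \emph{Stochastic Processes in Queueing Theory}. Springer, 1976.

\bibitem{Bor84} A.~A. Borovkov. \emph{Asymptotic Methods in Queuing Theory}. Wiley, 1984.

\bibitem{BreMas96} P.~Br\'emaud and L.~Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.}, 24, 1996.

\bibitem{ChaHon21} P.~Chakraborty and H.~Honnappa. A many-server functional strong law for a non-stationary loss model. \emph{Oper. Res. Lett.}, 49, 2021.

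\bibitem{DaiDie14} J.~G. Dai, A.~B. Dieker, and X.~Gao. Validity of heavy-traffic steady-state approximations in many-server queues with abandonment. \emph{Queueing Syst.}, 78, 2014. arXiv:1306.5346.

\bibitem{Fre80} A.~A. Fredericks. Congestion in blocking systems: a simple approximation technique. \emph{Bell System Tech. J.}, 59, 1980.

\bibitem{Fre75} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3, 1975.

\bibitem{HalWhi81} S.~Halfin and W.~Whitt. Heavy-traffic limits for queues with many exponential servers. \emph{Oper. Res.}, 29, 1981.

\bibitem{Jag74} D.~L. Jagerman. Some properties of the Erlang loss function. \emph{Bell System Tech. J.}, 53, 1974.

\bibitem{KriPuh97} E.~V. Krichagina and A.~A. Puhalskii. A heavy-traffic analysis of a closed queueing system with a $GI/\infty$ service center. \emph{Queueing Syst.}, 25, 1997.

\bibitem{LeaLin83} M.~R. Leadbetter, G.~Lindgren, and H.~Rootz\'en. \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer, 1983.

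\bibitem{LiWhi14} A.~A. Li and W.~Whitt. Approximate blocking probabilities in loss models with independence and distribution assumptions relaxed. \emph{Perform. Eval.}, 80, 2014.

\bibitem{Lis82} B.~Lisek. A method for solving a class of recursive stochastic equations. \emph{Z. Wahrsch. Verw. Gebiete}, 60, 1982.

\bibitem{Mar49} G.~Maruyama. The harmonic analysis of stationary stochastic processes. \emph{Mem. Fac. Sci. Kyushu Univ. A}, 4, 1949.

\bibitem{MouPra95} T.~Mountford and B.~Prabhakar. On the weak convergence of departures from an infinite series of $\cdot/M/1$ queues. \emph{Ann. Appl. Probab.}, 5, 1995.

\bibitem{Pic69} J.~Pickands III. Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.}, 145, 1969.

\bibitem{Ree09} J.~Reed. The $G/GI/N$ queue in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.}, 19, 2009. arXiv:0912.2837.

\bibitem{SchLoe21} V.~Schmutz, E.~L\"ocherbach, and T.~Schwalger. On a finite-size neuronal population equation. arXiv:2106.14721, 2021.

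\bibitem{Sev57} B.~A. Sevast'yanov. An ergodic theorem for Markov processes and its application to telephone systems with refusals. \emph{Theory Probab. Appl.}, 2, 1957.

\bibitem{SriWhi96} R.~Srikant and W.~Whitt. Simulation run lengths to estimate blocking probabilities. \emph{ACM Trans. Model. Comput. Simul.}, 6, 1996.

\bibitem{Whi84} W.~Whitt. Heavy-traffic approximations for service systems with blocking. \emph{AT\&T Bell Labs. Tech. J.}, 63, 1984.

\bibitem{Whi05} W.~Whitt. Heavy-traffic limits for the $G/H_2^*/n/m$ queue. \emph{Math. Oper. Res.}, 30, 2005.

\end{thebibliography}
\end{document}
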